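\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\ent}{\mathrm{H}}
\newcommand{\ep}{\varepsilon}

\title{A Dichotomy for Generalized Tur\'an Supersaturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How few copies of graphs from a finite family $\cF$ can an $n$-vertex graph have if it contains $n^x$ copies of a graph $H$? We prove that, within a subgraph-closed class, the exponent of the answer is piecewise linear in $x$ for all $H$ and $\cF$ if and only if the class is nowhere dense. For planar graphs, and for all classes of bounded expansion, we find the answer up to constant factors, and in the planar case the exponent is computable. Our construction for the remaining classes disproves a conjecture of Blekherman and Raymond that inequalities between homomorphism numbers always form a polyhedral cone.
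\end{abstract}

\section{Introduction}

An extremal theorem locates the point at which some structure is forced to appear. Supersaturation asks how quickly copies of that structure accumulate beyond this point. Such counts drive many other results, a prominent case being the enumeration of $F$-free graphs by Ferber, McKinley and Samotij~\cite{FMS}.

Spiro~\cite{Spiro} recently carried their method over to the generalized Tur\'an problems of Alon and Shikhelman~\cite{AS}. For almost arbitrary $H$ and $F$, he bounded from below the number of copies of $F$ in a graph with many copies of $H$. His bounds depend only on $v(H)$, $v(F)$ and a Tur\'an exponent, so they need not be sharp for a given pair. We study the true answer, and we determine exactly which classes of host graphs make it a piecewise power function. We first give two concrete consequences and then state the general results.

Throughout, $\#(H,G)$ is the number of subgraphs of $G$ isomorphic to $H$. For a finite family $\cF$ we put $\#(\cF,G)=\sum_{F\in\cF}\#(F,G)$, and we write $\#^+=\max\{1,\#\}$. A function on $(0,\infty)$ is \emph{piecewise linear} if its domain splits into finitely many intervals, possibly single points, on each of which it is affine or identically $\infty$. It is \emph{rational} if the endpoints and coefficients can be taken rational.

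\subsection{Generalized Planar Tur\'an Problems}

The maximum number of copies of one graph in a sparse host is well understood. See Eppstein~\cite{Epp} and Huynh, Joret and Wood~\cite{HJW} for surfaces, Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NOhow} for nowhere dense classes, and Liu~\cite{Liu} for the order of magnitude in classes of bounded expansion. Supersaturation requires control of two counts at once. Spiro~\cite[Theorem 1.3]{Spiro} proved polynomial lower bounds for planar graphs, in connection with the problem of planar graph profiles, which he attributes to Blekherman and Shi. We solve the planar problem up to constants for every $H$ and $\cF$.

\begin{thm}\label{planar}
For every graph $H$ and finite family $\cF$ there are a rational piecewise linear function $\phi$, computable from $H$ and $\cF$, and a constant $C$ such that the following hold for all $x>0$ and $n\ge C$.
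\begin{itemize}
\item[(i)] Every planar graph $G$ with $v(G)\le n$ and $\#(H,G)\ge Cn^x$ has $\#^+(\cF,G)\ge n^{\phi(x)}/C$.
\item[(ii)] If $\phi(x)<\infty$, then some planar graph $G$ with $v(G)\le n$ has $\#^+(H,G)\ge n^x/C$ and $\#(\cF,G)\le Cn^{\phi(x)}$.
\end{itemize}
\end{thm}

When $\phi(x)=\infty$, part (i) says that no such graph exists. As a small example, take $H=K_{1,2}$ and $\cF=\{K_{1,3}\}$. Convexity and disjoint unions of stars give $\phi(x)=2x-1$ for $1<x\le2$. So $kn$ copies of $H$ force $\Omega(k^2n)$ copies of $K_{1,3}$ once $k$ is large, whereas \cite[Theorem 1.3]{Spiro} gives $\Omega(k^2)$.

\subsection{Inequalities Between Homomorphism Numbers}

Given graphs $H_1,\dots,H_k$, let $\cT(H_1,\dots,H_k)$ be the closed convex cone generated by the vectors $(\log\hom(H_i,G))_{i\le k}$, where $G$ ranges over graphs for which all these numbers are positive. Its dual cone consists of the valid inequalities $\prod_i\hom(H_i,G)^{a_i}\ge1$.

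Blekherman and Raymond~\cite{BR} showed that $\cT$ is a rational polyhedral cone for cliques, even cycles, stars and paths. Using work of Kopparty and Rossman~\cite{KR}, they did the same for chordal series-parallel graphs. They conjectured that this holds for every finite list of graphs. It does not.

\begin{thm}\label{homs}
\leavevmode
\begin{itemize}
\item[(i)] There are graphs $H,F$ such that $\cT(K_1,H,F)$ is not polyhedral.
\item[(ii)] No algorithm decides, given graphs $H_1,\dots,H_k$ and $z\in\mathbb{Z}^k$, whether $z\in\cT(H_1,\dots,H_k)$.
\end{itemize}
\end{thm}

The cone in (i) is a linear image of the cone for $K_1$ and the components of $H$ and $F$. Hence the conjecture also fails for lists of connected graphs.

\subsection{Supersaturation in an Arbitrary Class}

A non-empty class of graphs is \emph{monotone} if it is closed under taking subgraphs. The \emph{$p$-subdivision} $G^{(p)}$ of $G$ has $p$ new vertices on each edge. For monotone classes the following definitions are equivalent to the usual ones~\cite{Sparsity}.

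\begin{defn}
A monotone class $\cG$ is \emph{nowhere dense} if for every $p\ge0$ there is a $t$ with $K_t^{(p)}\notin\cG$. It has \emph{bounded expansion} if for every $p\ge 0$ the graphs $G$ with $G^{(p)}\in\cG$ have bounded average degree.
\end{defn}

Every proper minor-closed class has bounded expansion, and every class of bounded expansion is nowhere dense.

\begin{defn}
For $x>0$, the \emph{supersaturation exponent} $\phi_{\cG}(x;H,\cF)$ is the infimum of those $y\ge0$ for which there are $n_j\to\infty$ and $G_j\in\cG$ with
\[v(G_j)\le n_j,\qquad \#(H,G_j)\ge n_j^{x-o(1)},\qquad \#(\cF,G_j)\le n_j^{y+o(1)}.\]
It is $\infty$ if there is no such $y$. We define $\phi_{\hom}(x;H,F)$ in the same way, using all graphs $G_j$ and counting homomorphisms instead of copies.
\end{defn}

Our main result is the following.

\begin{thm}\label{dichotomy}
Let $\cG$ be a monotone class. If $\cG$ is nowhere dense, then $\phi_\cG(\,\cdot\,;H,\cF)$ is rational piecewise linear for every graph $H$ and finite family $\cF$. Otherwise, there are $H$ and $\cF$ for which it is not piecewise linear.
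\end{thm}

Each half comes from a more precise statement. The first describes the joint behavior of any number of subgraph counts. Distances are measured in the maximum norm.

\begin{thm}\label{profile}
Let $\cG$ be a monotone nowhere dense class and let $\cH_1,\dots,\cH_k$ be finite families of graphs. Put $\ell(G)=(\log\#^+(\cH_i,G))_{i\le k}$. There are a finite union $\Sigma\subseteq\R_{\ge0}^k$ of rational polyhedral cones and a constant $c$ such that:
\begin{itemize}
\item[(a)] Every point of $\Sigma$ is within $c$ of $\ell(G)$ for some $G\in\cG$.
\item[(b)] For every $G\in\cG$, the point $\ell(G)$ is within $c+o(\log v(G))$ of $\Sigma$. It is within $c$ of $\Sigma$ if $\cG$ has bounded expansion.
\item[(c)] If $\cG$ is given by a finite list of excluded minors, then $\Sigma$ is computable.
\end{itemize}
\end{thm}

The second says that in every other class the exponent can bend like a parabola.

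\begin{thm}\label{curved}
Let $\cG$ be a monotone class that is not nowhere dense. There are a graph $H$ and a finite family $\cF$ such that $\phi=\phi_\cG(\,\cdot\,;H,\cF)$ satisfies
\begin{align}
\phi(x)&\ge 300x-9+(x-62)^2/77^2&&\text{for all }62<x<63,\label{lower}\\
\phi(x)&\le 300x-9+200(x-62)^2&&\text{for a sequence of }x\text{ decreasing to }62.\label{upper}
\end{align}
The same holds for $\phi=\phi_{\hom}(\,\cdot\,;H,F)$ for some graphs $H,F$ such that $F$ has a homomorphism to $H$.
\end{thm}

We use several ideas from earlier work. Reducing to bounded treedepth and duplicating parts of a graph is the method of \cite{NOhow,Liu} for maximizing a single count. We add a compression step, based on Carath\'eodory's theorem, which preserves all small counts simultaneously. The link between homomorphism counts and information inequalities appears in Kopparty and Rossman~\cite{KR} and in Abo Khamis, Kolaitis, Ngo and Suciu~\cite{AKNS}. The curvature in Theorem~\ref{curved} comes from Mat\'u\v{s}'s proof that the entropy cone is not polyhedral~\cite{Matus}.

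\medskip
\textbf{Organization.} Section~\ref{sec:app} deduces Theorems~\ref{planar}, \ref{homs}(i) and \ref{dichotomy} from Theorems~\ref{profile} and~\ref{curved}. Section~\ref{sec:profile} proves Theorem~\ref{profile}. Section~\ref{sec:curved} proves Theorem~\ref{curved} and Theorem~\ref{homs}(ii). Section~\ref{sec:conc} describes what remains open.

\section{Proof of Applications}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
Suppose $\cG$ is nowhere dense. Apply Theorem~\ref{profile} to $\{K_1\},\{H\},\cF$, and let $h$ be the largest order of a graph in these families.

Every $(\nu,\xi,y)\in\Sigma$ has $\xi,y\le h\nu$. Indeed, the vectors $\ell(G)$ satisfy these inequalities up to an additive constant, and we may apply (a) to large multiples of the point. Thus $\Sigma\cap\{\nu\le1\}$ is a finite union of rational polytopes, and
\[\psi(x)=\min\{y:(\nu,\xi,y)\in\Sigma,\ \nu\le1,\ \xi\ge x\}\]
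is rational piecewise linear. We show that $\phi_\cG=\psi$.

For any sequence as in the definition of $\phi_\cG$, the vectors $\ell(G_j)/\log n_j$ are bounded, and their limit points lie in $\Sigma$ by (b). Hence $\phi_\cG\ge\psi$. Conversely, let $z\in\Sigma$ attain $\psi(x)$, and note that $x\le h$. For $n\ge e^c$, applying (a) to $(\log n-c)z$ gives $G\in\cG$ with
\begin{equation}\label{construct}
v(G)\le n,\qquad \#^+(H,G)\ge e^{-c(h+1)}n^x,\qquad \#(\cF,G)\le e^cn^{\psi(x)}.
\end{equation}
Hence $\phi_\cG\le\psi$.

If $\cG$ is not nowhere dense, take $\phi$ from Theorem~\ref{curved}. Suppose it were piecewise linear. Then $\phi(x)-(300x-9)$ would be affine on some interval $(62,62+\eta)$. By \eqref{lower} and \eqref{upper}, this affine function would have value and slope zero at $62$. It would then vanish identically, contradicting \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar}]
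Keep the notation above, with $\cG$ the class of planar graphs and $\phi=\psi$. This function is computable by Theorem~\ref{profile}(c), and part (ii) is \eqref{construct}.

For (i), choose $z\in\Sigma$ within $c$ of $\ell(G)$, and put $z'=z\log n/(\log n+c)$. Then $z'_1\le\log n$. Every coordinate of $z$ is at most $h(\log n+c)$, so $z'$ is within $ch$ of $z$. If $\log C\ge c(h+1)$, it follows that $z'_2\ge x\log n$, and therefore $z'_3\ge\psi(x)\log n$. Finally, $\log\#^+(\cF,G)\ge z_3-c\ge z_3'-c$.
\end{proof}

Apart from computability, this proof applies to every monotone class of bounded expansion.

\begin{proof}[Proof of Theorem~\ref{homs}(i)]
Take $H,F$ from the last sentence of Theorem~\ref{curved}. Whenever $\hom(H,G)>0$ we also have $\hom(F,G)>0$, so the vector
\[L(G)=(\log v(G),\ \log\hom(H,G),\ \log\hom(F,G))\]
is defined. The tensor product of graphs satisfies $L(G\times G')=L(G)+L(G')$. Hence $\cT=\cT(K_1,H,F)$ is exactly the set of limits of vectors $L(G_j)/\log n_j$ with $n_j\to\infty$. It follows that
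\[\phi_{\hom}(x;H,F)=\min\{y:(\nu,\xi,y)\in\cT,\ \nu\le1,\ \xi\ge x\}.\]
If $\cT$ were polyhedral, this function would be piecewise linear. As we saw above, that is incompatible with \eqref{lower} and \eqref{upper}.
\end{proof}

\section{Proof of Theorem~\ref{profile}}\label{sec:profile}

The graph with no vertices has \emph{treedepth} $0$. A graph has treedepth at most $p$ if each of its components has a vertex whose removal leaves treedepth at most $p-1$. Such a graph has no path on $2^p$ vertices. We need two known results.

\begin{thm}[Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NOgrad,NOnd}]\label{coloring}
Fix $p$ and a nowhere dense class $\cG$. Every $G\in\cG$ has a vertex coloring with $N=v(G)^{o(1)}$ colors in which any $p$ color classes induce a graph of treedepth at most $p$. If $\cG$ has bounded expansion, then one can take $N=O(1)$.
\end{thm}

\begin{thm}[Ding~\cite{Ding}]\label{wqo}
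For each $t$, every infinite set of graphs with no $t$-vertex path has two members, one of which is isomorphic to a subgraph of the other.
\end{thm}

Our plan is to replace a graph of bounded treedepth by one that is described by boundedly many integers. Its subgraph counts will be polynomials in those integers.

\begin{defn}
A \emph{$p$-template} $T$ is a rooted forest whose root-to-leaf paths have at most $p$ nodes, together with a graph on its nodes in which each edge joins a node to one of its ancestors.

Given positive integers $\bm=(m_v)_{v\in T}$, the graph $T[\bm]$ has a vertex $(v;i_1,\dots,i_d)$ whenever $v_1,\dots,v_d=v$ is the path from a root to $v$ and $1\le i_l\le m_{v_l}$ for all $l$. The \emph{ancestors} of this vertex are the vertices $(v_l;i_1,\dots,i_l)$ with $l<d$. It is joined to such an ancestor exactly when $v_lv$ is an edge of the template's graph. There are no other edges.
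\end{defn}

Clearly $T[\bm]$ has treedepth at most $p$. For the induction we allow marks. In a \emph{$q$-marked} graph or template, each vertex carries a subset of $[q]$, and the vertices of $T[\bm]$ inherit the marks of their nodes.

Let $\emb(J,G)$ count the injective homomorphisms $J\to G$ that send each vertex to a vertex having at least its marks. For a fixed $h$, call two $q$-marked graphs $G,G'$ \emph{$C$-equivalent} if
\[C^{-1}\emb(J,G)\le\emb(J,G')\le C\,\emb(J,G)\]
for every $q$-marked $J$ with at most $h$ vertices. In particular, one of these counts vanishes exactly when the other does.

If $G$ is a disjoint union of graphs $G_s$, then
\begin{equation}\label{union}
\emb(J,G)=\sum_{\{J_1,\dots,J_j\}}\ \sum_{s_1,\dots,s_j\text{ distinct}}\ \prod_{i=1}^j\emb(J_i,G_{s_i}),
\end{equation}
where the outer sum is over partitions of $J$ into non-empty unions of components. The next lemma shows that boundedly many different pieces are enough.

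\begin{lem}\label{select}
Let $D$ be the number of $q$-marked graphs with between $1$ and $h$ vertices. Every disjoint union of $q$-marked graphs $G_s$, $s\in S$, is $(2h)^h$-equivalent to a disjoint union of copies of at most $(h+1)D$ of the graphs $G_s$, with repetition allowed.
\end{lem}

\begin{proof}
We may assume $|S|\ge h$. Let $w(s)\in\R_{\ge0}^D$ have coordinates $w_J(s)=\emb(J,G_s)$. For each $J$, choose $h$ indices with the largest values of $w_J$, and call them the \emph{leaders} for $J$. Let $S_0$ be the set of all leaders, and put $W=\sum_{s\notin S_0}w(s)$.

By Carath\'eodory's theorem for cones, $W=\sum_{s\in S_1}\lambda_sw(s)$ for some $S_1\subseteq S\setminus S_0$ with $|S_1|\le D$ and all $\lambda_s>0$. Form a new union from one copy of $G_s$ for each $s\in S_0$ and $\lceil\lambda_s\rceil$ copies of $G_s$ for each $s\in S_1$. Its pieces outside $S_0$ have total vector $W'$, and coordinatewise
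\[W\le W'\le W+\sum_{s\in S_1}w(s)\le2W.\]

Fix $J_1,\dots,J_j$ with $j\le h$. For either of the two unions, let $Y$ be the inner sum in \eqref{union}. Let $Y^*$ be the larger sum in which pieces outside $S_0$ may be repeated, while pieces in $S_0$ must still be distinct.

\begin{claim}
We have $Y\le Y^*\le h^hY$.
\end{claim}
\begin{proof}
Take a tuple counted by $Y^*$ and scan it from left to right. Whenever the entry in position $i$ repeats an earlier entry, replace it by a leader for $J_i$ that does not currently occur in the tuple. Such a leader exists because there are at most $h-1$ other positions.

Each replaced entry lies outside $S_0$, so the product does not decrease. The resulting tuple has distinct entries. The original tuple is determined by the new one and by its own pattern of repetitions, and there are at most $h^h$ such patterns.
\end{proof}

For the original union, $Y^*$ is a polynomial in $W$ of degree at most $h$. Its coefficients are non-negative and depend only on the pieces in $S_0$. For the new union, $Y^*$ is the same polynomial evaluated at $W'$. So the two values of $Y^*$ are within a factor $2^h$, and the lemma follows from the claim and \eqref{union}.
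\end{proof}

\begin{lem}\label{compress}
For all $p,q,h$ there are computable constants $b,C$ such that every $q$-marked graph of treedepth at most $p$ is $C$-equivalent to $T[\bm]$ for some $\bm$ and some $q$-marked $p$-template $T$ with at most $b$ nodes.
\end{lem}

\begin{proof}
We use induction on $p$, for all $q$ at once. The case $p=0$ is trivial.

First let $G$ be connected, and choose $r$ such that $G-r$ has treedepth at most $p-1$. Let $G^-$ be $G-r$ with the new mark $q+1$ added to the neighbors of $r$. Define $J^w$ from $J$ and a vertex $w$ of $J$ in the same way. Sorting embeddings by the vertex, if any, that is sent to $r$ gives
\begin{equation}\label{apex}
\emb(J,G)=\emb(J,G^-)+\sum_w\emb(J^w,G^-),
\end{equation}
where $w$ ranges over the vertices of $J$ all of whose marks are carried by $r$.

By induction, $G^-$ is equivalent to $T'[\bm']$ for a $(p-1)$-template $T'$ of bounded size. Add a new root above all roots of $T'$, with multiplicity $1$ and with the marks of $r$. Join it to the nodes marked $q+1$, and then erase that mark. Formula \eqref{apex} holds for the resulting graph with $T'[\bm']$ in place of $G^-$. Hence this graph is equivalent to $G$, with the same constant.

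For general $G$, apply Lemma~\ref{select} to its components. Then replace each of the at most $(h+1)D$ surviving components by the graph just constructed for it. By \eqref{union}, this raises the equivalence constant for the components to at most its $h$-th power. Finally, take the union of their templates, and set the multiplicity of each root equal to the number of copies of its component.
\end{proof}

We have no further use for marks. Fix $h$. A \emph{scheme} consists of a template $T$, a set $L$ of its nodes, and values $1\le m_v<h$ for the nodes $v\notin L$. Its \emph{instances} are the graphs $T[\bm]$ obtained by choosing any $m_v\ge h$ for $v\in L$.

\begin{lem}\label{tropical}
Fix a scheme and a graph $J$ with at most $h$ vertices. Either no instance contains $J$, or every instance contains $J$ and
\[\log\emb(J,T[\bm])=\max_{e\in E}\sum_{v\in L}e_v\log m_v+O(1)\]
for a finite set $E$ of non-negative integer vectors. Both the alternative and the set $E$ are computable.
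\end{lem}

\begin{proof}
Consider a map $f$ from $V(J)$ to $V(T[\bm])$. Its \emph{shape} records the node of $T$ underlying each $f(w)$. It also records, for all $w,w'$, how many vertices are common to the two chains of ancestors ending at $f(w)$ and $f(w')$, these two vertices included. The shape determines whether $f$ is an embedding, and the number of shapes is bounded independently of $\bm$.

To choose a map of a given shape, we work down from the roots. At the top level, and below each vertex already chosen, we pick for each relevant child node $v$ an ordered list of $j$ distinct copies of $v$. Here $j\le h$ is prescribed by the shape. So the number of such maps is a product of boundedly many factors $m_v(m_v-1)\cdots(m_v-j+1)$.

For $v\notin L$ such a factor is a constant, possibly zero. For $v\in L$ it lies between $h^{-h}m_v^j$ and $m_v^j$. Summing over the shapes of embeddings proves the lemma.
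\end{proof}

\begin{proof}[Proof of Theorem~\ref{profile}]
Let $h_i$ be the largest order of a member of $\cH_i$, and let $p=\sum_ih_i$. Let $\mathcal O$ be the set of subgraph-minimal graphs that have treedepth at most $p$ and do not belong to $\cG$. By Theorem~\ref{wqo}, $\mathcal O$ is finite. A graph of treedepth at most $p$ belongs to $\cG$ exactly when it contains no member of $\mathcal O$.

Let $h$ be at least $p$ and at least the order of each member of $\mathcal O$, and take $b$ from Lemma~\ref{compress} with $q=0$. Call a scheme \emph{admissible} if it uses a $p$-template with at most $b$ nodes and some instance of it contains no member of $\mathcal O$. There are finitely many admissible schemes. By Lemma~\ref{tropical}, all their instances lie in $\cG$.

The same lemma gives, for each admissible scheme, a map $g:\R_{\ge0}^L\to\R^k_{\ge0}$ such that
\[\ell(T[\bm])=g\big((\log m_v)_{v\in L}\big)+O(1).\]
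Each coordinate of $g$ is a maximum of finitely many linear forms with non-negative integer coefficients. We use the zero form if the corresponding count vanishes. Divide $\R_{\ge0}^L$ according to which forms attain the maxima. On each part $g$ is linear, so the image of $g$ is a finite union of rational polyhedral cones. Let $\Sigma$ be the union of these images over all admissible schemes.

For (a), the point $g(z)$ is within $O(1)$ of $\ell(T[\bm])$ when $m_v=\lceil he^{z_v}\rceil$ for $v\in L$.

For (b), color $G$ as in Theorem~\ref{coloring}. For each $i$, some set of at most $h_i$ colors contains at least an $N^{-h_i}$ fraction of the copies counted by $\#(\cH_i,G)$. All these colors together induce a graph $G'\in\cG$ of treedepth at most $p$, and $\ell(G')$ is within $p\log N$ of $\ell(G)$.

By Lemma~\ref{compress}, $G'$ is $O(1)$-equivalent to some $T[\bm]$, where $T$ has at most $b$ nodes. Since $G'$ contains no member of $\mathcal O$, neither does $T[\bm]$. Thus $T[\bm]$ is an instance of an admissible scheme, with $L=\{v:m_v\ge h\}$. Hence $\ell(G)$ is within $p\log N+O(1)$ of $\Sigma$.

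For (c), it suffices to compute $\mathcal O$. In a subgraph-minimal graph with a given minor $M$, each branch set is a tree covered by at most $1+\deg_M(v)$ paths, where $v$ is the corresponding vertex of $M$. If the treedepth is at most $p$, the graph therefore has at most $2^p(v(M)+2e(M))$ vertices. So $\mathcal O$ can be found by a finite search.
\end{proof}

\section{Proof of Theorem~\ref{curved}}\label{sec:curved}

We first exhibit a curved piece of the boundary of the entropy cone. We then show that subgraph counts can measure entropies, with errors that are themselves measured by subgraph counts. All random variables take finitely many values, and entropy $\ent$ is taken in base $e$. For random variables $X_1,\dots,X_4$ put
\begin{align*}
A&=I(X_3;X_4)-I(X_3;X_4\mid X_1)-I(X_1;X_2),\\
B&=I(X_2;X_3\mid X_4)+I(X_3;X_4\mid X_2).
\end{align*}
The next lemma is a variant of the inequalities of Mat\'u\v{s}~\cite{Matus}; see also Kaced and Romashchenko~\cite{KacedR}. We include a proof.

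\begin{lem}\label{info}
For every integer $s\ge1$ we have $A\le2sB+\ent(X_4)/s$.
\end{lem}

\begin{proof}
Conditionally on $X_3$, run a Markov chain $W_0,\dots,W_{2s-1}$ in which each of the triples $(X_3,W_{2i},W_{2i+1})$ and $(X_3,W_{2i+2},W_{2i+1})$ is distributed as $(X_3,X_4,X_2)$. This is done by sampling alternately from the two conditional distributions. Write $W=W_0$. For every $j\le 2s-1$, the Markov property gives
\begin{align}
I(X_3;W\mid W_j)&\le \ent(W_0,\dots,W_{j-1}\mid W_j)-\ent(W_0,\dots,W_{j-1}\mid W_j,X_3)\notag\\
&\le\sum_{l<j}\big(\ent(W_l\mid W_{l+1})-\ent(W_l\mid W_{l+1},X_3)\big)\le sB,\label{chain}
\end{align}
since the summands alternate between the two terms of $B$.

The numbers $I(W;W_j\mid X_3)$ are non-increasing in $j$ and lie in $[0,\ent(X_4)]$. So some $i<s$ satisfies
\begin{equation}\label{flat}
I(W;W_{2i}\mid X_3)-I(W;W_{2i+1}\mid X_3)\le\ent(X_4)/s.
\end{equation}
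Identify $(X_4,X_2)$ with $(W_{2i},W_{2i+1})$, and sample $X_1$ given $(X_2,X_3,X_4)$ independently of everything else. Then $W$ is independent of $(X_1,X_2)$ given $(X_3,X_4)$. We now have
\begin{align*}
I(X_3;X_4)&=I(X_3;W)\le I(X_3;W\mid X_1)+I(X_1;W),\\
I(X_3;W\mid X_1)&\le I(X_3;X_4\mid X_1)+I(X_1,X_3;W\mid X_4),\\
I(X_1;W)&\le I(X_1;X_2)+I(X_1,X_3,X_4;W\mid X_2).
\end{align*}
The last term of the second line equals $I(X_3;W\mid X_4)$, which is at most $sB$ by \eqref{chain}. The last term of the third line equals
\[I(X_3,X_4;W)-I(X_2;W)=I(X_4;W\mid X_3)-I(X_2;W\mid X_3)+I(X_3;W\mid X_2).\]
This is at most $\ent(X_4)/s+sB$ by \eqref{flat} and \eqref{chain}. Combining the three lines proves the lemma.
\end{proof}

The following example, of the kind used in \cite{Matus}, shows that the lemma has the right order of magnitude.

\begin{lem}\label{example}
Let $0<\ep\le1/2$. Let $X_1,X_2\in\{0,1\}$ be independent with means $\ep$ and $1/2$, and put $X_3=X_1X_2$ and $X_4=(1-X_1)(1-X_2)$. Let $\alpha(\ep)$ and $\beta(\ep)$ be $A$ and $B$ divided by $\ent(X_1,\dots,X_4)$. Then $\alpha(\ep)\ge\ep/10$ and $\beta(\ep)\le2\ep^2$. Moreover, $\alpha(\ep)\to0$ as $\ep\to0$.
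\end{lem}

\begin{proof}
The joint entropy lies between $\log2$ and $2\log2$. Given the value of $X_1$, or the value of $X_2$, one of $X_3,X_4$ is constant. Hence $A=I(X_3;X_4)$ and $B=I(X_2;X_3\mid X_4)$.

The event $X_3=1$ has probability $\ep/2$ and forces $X_4=0$. Therefore $A\ge\frac\ep2\log\frac2{1+\ep}\ge\frac\ep2\log\frac43$. Also $A\le\ent(X_3)\to0$.

Given $X_4=1$, both $X_2$ and $X_3$ are constant. Given $X_4=0$, the events $X_2=0$ and $X_3=1$ are disjoint and each has probability $\ep/(1+\ep)$, so their indicators have correlation $-\ep$. Mutual information is at most the $\chi^2$-divergence from independence, which for two binary variables is the squared correlation. Thus $B\le\ep^2$.
\end{proof}

Next we encode relations by graphs, using the standard device of a rigid anchor; see \cite{HN}. Fix $m\ge2$, and number the non-empty sets $S\subseteq[m]$ by $j=1,\dots,2^m-1$. Take a large $q\equiv1\pmod3$, and let $Z$ be the graph on $\mathbb{Z}_q$ in which two vertices are adjacent if they differ by $\pm1$ or $\pm2$. To the $j$-th set $S$ assign a triple
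\[N_S=\{g_j,\ g_j+5j,\ g_j+15j\},\]
choosing these triples to be disjoint and contained in $[0,q/2)$.

For a non-empty finite set $R$ of $m$-tuples, let $R_S$ be its projection to the coordinates in $S$. The graph $G_R$ consists of $Z$ and the disjoint union of all the sets $R_S$. Each element of $R_S$ is joined to the three vertices of $N_S$. If $|S|\ge2$, each $r\in R_S$ is also joined to $r_i\in R_{\{i\}}$ for every $i\in S$.

Let $J$ be the graph $G_R$ with $|R|=1$. Write $v_S$ for its unique vertex in $R_S$, and $v_i$ for $v_{\{i\}}$. Let $J_S$ be the subgraph of $J$ induced by $Z$, $v_S$ and the vertices $v_i$ with $i\in S$.

\begin{lem}\label{rigid}
The homomorphisms $J\to G_R$ are exactly the maps that fix $Z$ pointwise and, for some $r\in R$, send each $v_S$ to the projection of $r$ in $R_S$. Likewise, the homomorphisms $J_S\to G_R$ correspond to the elements of $R_S$. All these maps are injective. For each $p\ge0$, the same descriptions hold for the embeddings of $J^{(p)}$ and $J_S^{(p)}$ into $G_R^{(p)}$.
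\end{lem}

\begin{proof}
A proper $3$-coloring of $Z$ would have period $3$, so none exists. Deleting any vertex leaves a graph that can be $3$-colored periodically. Thus every homomorphism $Z\to Z$ is surjective, and hence an automorphism. The edges of difference $\pm1$ are exactly those lying in two triangles, so every automorphism has the form $z\mapsto\pm z+a$.

Every vertex of $Z$ lies in a triangle. No other vertex of $G_R$ does, because the sets $N_S$ are independent and disjoint and $G_R-Z$ is bipartite. So a homomorphism from $J$ or $J_S$ to $G_R$ restricts to an automorphism $\sigma$ of $Z$.

The image of $v_S$ is adjacent to all of $\sigma(N_S)$. These three vertices are at cyclic distance at least $5$ from one another, so they have no common neighbor in $Z$. Hence the image lies in some $R_{S'}$ with $N_{S'}=\sigma(N_S)$. Comparing the distances $5j,10j,15j$ shows that $S'=S$ and that $\sigma$ fixes $N_S$ pointwise. Therefore $\sigma$ is the identity. The edges between the sets $R_S$ and $R_{\{i\}}$ now force the stated form.

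Finally, $J$ and $J_S$ have minimum degree at least $3$. An embedding of one of their $p$-subdivisions into $G_R^{(p)}$ therefore sends original vertices to original vertices. It must then send each subdivided edge onto a subdivided edge.
\end{proof}

We work in two settings at once. In the \emph{copy setting}, we fix $p$ such that $\cG$ contains the $p$-subdivision of every graph. A \emph{map} from $J$ or $J_S$ to a graph $G$ then means an embedding of its $p$-subdivision. In the \emph{homomorphism setting}, $p=0$ and a map means a homomorphism. For an arbitrary graph $G$, define:
\begin{itemize}
\item $M$, the number of maps from $J$ to $G$;
\item $U_S$, the number of maps from $J_S$ to $G$;
\item $C_S$, the number of ordered pairs of maps from $J$ to $G$ that agree on $v_i$ for all $i\in S$;
\item $C_0$, the number of ordered pairs of maps from $J$ to $G$ that agree on $v_{[m]}$.
\end{itemize}

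Suppose $M>0$, so that all these numbers are positive. Choose a map from $J$ to $G$ uniformly at random. Let $X_i$ be the image of $v_i$, and write $X_S=(X_i)_{i\in S}$. Then $X_S$ takes at most $U_S$ values, and two independent samples of it coincide with probability $C_S/M^2$. Hence
\begin{equation}\label{sandwich}
\log(M^2/C_S)\le\ent(X_S)\le\log U_S.
\end{equation}
Counting identical pairs, and using the Cauchy--Schwarz inequality, we also have
\begin{equation}\label{top}
C_0\ge M\qquad\text{and}\qquad C_0\ge M^2/v(G).
\end{equation}

These inequalities are tight for type classes, as in Chan and Yeung~\cite{CY}. Let $(X_1,\dots,X_m)$ be any distribution with rational probabilities, and let $N$ be a common multiple of their denominators. Let $R$ be the set of $m$-tuples of strings of length $N$ that have exactly this joint empirical distribution. The symmetric group on the $N$ positions acts transitively on $R$, so all fibers of $R\to R_S$ have the same size. By Lemma~\ref{rigid} and Stirling's formula, the graph $G=G_R^{(p)}$ satisfies
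\begin{equation}\label{model}
M=C_0=|R|,\qquad U_S=|R_S|=e^{N\ent(X_S)+o(N)},\qquad C_S=M^2/U_S,\qquad v(G)=\Theta(|R|).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{curved}]
Take $m=4$. Let $G$ be any graph with $M>0$, and let $n\ge v(G)$. Write $t,u_S,c_S,c_0$ for the logarithms to base $n$ of $M,U_S,C_S,C_0$, and put $\eta_S=\ent(X_S)/\log n$. Define
\[\delta=\sum_S(u_S+c_S-2t)+(c_0-t)+(c_0-2t+1),\]
where the sum is over the $15$ non-empty subsets of $[4]$. By \eqref{sandwich} and \eqref{top}, every bracket is non-negative. Moreover, $|u_S-\eta_S|\le\delta$ for all $S$. Subtracting the last two brackets gives $|t-1|\le\delta$.

Regard $A$ and $B$ as linear forms in the joint entropies. Explicitly,
\begin{align*}
A(u)&=u_3+u_4-u_2+u_{12}-u_{13}-u_{14}-u_{34}+u_{134},\\
B(u)&=u_{23}+2u_{24}+u_{34}-u_2-u_4-2u_{234}.
\end{align*}
So $A(u)$ and $B(u)$ are within $8\delta$ of $A(\eta)$ and $B(\eta)$. Now set
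\[E=9\delta+B(u),\qquad P=A(u)+2\sum_S(u_S+c_S)+c_0+t,\qquad Q=300P+E-9.\]
Both $P$ and $Q$ are linear forms in $t,c_0,u_S,c_S$ with positive integer coefficients and no constant term. For $Q$, note that the only negative coefficient in $E$ is that of $t$, which is $-297$. Thus $\Pi_1(G)=n^P$ and $\Pi_2(G)=n^Q$ are fixed monomials in $M,C_0,U_S,C_S$. We define $\Pi_1,\Pi_2$ by these monomials for all graphs $G$. Both vanish when $M=0$.

\begin{claim}\label{parabola}
If $P\ge62$, then $E\ge\min\{1,(P-62)^2/77^2\}$.
\end{claim}
\begin{proof}
We have $E\ge\delta+B(\eta)$, and both summands are non-negative. Suppose $E\le1$. Since $X_4$ takes at most $n$ values, Lemma~\ref{info} gives $A(\eta)\le2sE+1/s$ for all $s\ge1$. Taking $s=\lceil E^{-1/2}\rceil$, or letting $s\to\infty$ if $E=0$, we get $A(\eta)\le5\sqrt E$. Also
\begin{equation}\label{Pform}
P=A(u)+62t+2\sum_S(u_S+c_S-2t)+(c_0-t).
\end{equation}
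It follows that $P\le A(\eta)+62+72\delta\le62+77\sqrt E$.
\end{proof}

By the claim, if $62<x<63$ and $\Pi_1(G)\ge n^{x-o(1)}$, then
\begin{equation}\label{Pilower}
\Pi_2(G)\ge n^{300x-9+(x-62)^2/77^2-o(1)}.
\end{equation}

For the other direction, take a rational $\ep$ and the distribution in Lemma~\ref{example}. Let $G=G_R^{(p)}$ be as in \eqref{model}, let $n=v(G)$, and let $N\to\infty$. In the copy setting these graphs belong to $\cG$. We have $t=1+o(1)$ and $\delta=o(1)$. So \eqref{Pform} gives $P=x_\ep+o(1)$, where $x_\ep=62+\alpha(\ep)$. Also $E=\beta(\ep)+o(1)$, and $\beta(\ep)\le2\ep^2\le200\alpha(\ep)^2$. Therefore
\begin{equation}\label{Piupper}
\Pi_1(G)=n^{x_\ep+o(1)}\qquad\text{and}\qquad\Pi_2(G)\le n^{300x_\ep-9+200(x_\ep-62)^2+o(1)}.
\end{equation}
Here $x_\ep>62$, and $x_\ep\to62$ as $\ep\to0$.

It remains to express $\Pi_1$ and $\Pi_2$ as counts. In the homomorphism setting, $C_S$ and $C_0$ count homomorphisms from two copies of $J$ glued along the relevant vertices. Products of homomorphism numbers are homomorphism numbers of disjoint unions. So $\Pi_1=\hom(H,\cdot)$ and $\Pi_2=\hom(F,\cdot)$ for some graphs $H,F$. Each component of $F$ has a homomorphism to $J$, which is a component of $H$. Now \eqref{Pilower} and \eqref{Piupper} give \eqref{lower} and \eqref{upper}.

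In the copy setting, each $\Pi_i$ counts tuples of embeddings with prescribed agreements. Group these tuples by the subgraph of $G$ formed by the union of their images. The number of tuples with a given union depends only on its isomorphism type. Hence there are finite families $\mathcal K$ and $\cF$, and positive integers $a_K,b_F$, such that for all $G$,
\[\Pi_1(G)=\sum_{K\in\mathcal K}a_K\#(K,G)\qquad\text{and}\qquad\Pi_2(G)=\sum_{F\in\cF}b_F\#(F,G).\]
By \eqref{Pilower}, the bound \eqref{lower} holds for $\cF$ and every choice of $H\in\mathcal K$.

For each rational $\ep$, some $K\in\mathcal K$ has $\#(K,G)=\Omega(\Pi_1(G))$ for infinitely many of the graphs in \eqref{Piupper}. Since $\mathcal K$ is finite, a single $K$ does so for a sequence of $\ep$ tending to $0$. Taking $H$ to be this graph gives \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{homs}(ii)]
Let $\overline{\Gamma^*_m}$ be the closure of the set of vectors $(\ent(X_S))_S$ arising from $m$ random variables. This is a convex cone, and Yashfe~\cite{Yashfe} proved that no algorithm decides, given $m$ and an integer vector $\eta$, whether $\eta\in\overline{\Gamma^*_m}$.

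Work in the homomorphism setting, and let $\cT$ be the cone for the graphs whose homomorphism numbers are $M$, $U_S$ and $C_S$. Let $z(\eta)$ be the point whose corresponding coordinates are $\eta_{[m]}$, $\eta_S$ and $2\eta_{[m]}-\eta_S$. It suffices to show that $\eta\in\overline{\Gamma^*_m}$ if and only if $z(\eta)\in\cT$.

Distributions with rational probabilities are dense, so the forward implication follows from \eqref{model}. Conversely, taking tensor products shows that any point of $\cT$ is a limit of positive multiples of the vectors of individual graphs. If this point is $z(\eta)$, then by \eqref{sandwich} the same multiples of their entropy vectors converge to $\eta$.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

We have shown that nowhere denseness is exactly the condition under which supersaturation exponents are always piecewise linear. Some natural strengthenings are false, and others we have not been able to decide.

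\medskip
\textbf{Constant Factors.} The constant-factor form of Theorem~\ref{profile}(b) does not extend to all nowhere dense classes. The graphs whose maximum degree is at most their girth form a monotone nowhere dense class~\cite{Sparsity}. Its members have at most $n^{1+o(1)}$ edges, but their average degree is unbounded.

\medskip
\textbf{A Single Forbidden Graph.} When counting copies, Theorem~\ref{curved} needs a finite family $\cF$, because the two maps counted by $C_S$ can overlap in many ways. We obtain a single graph $F$ only when counting homomorphisms. So the following case of the problem in~\cite{Spiro} is not settled here.

\begin{quest}
Let $\cG$ be the class of all graphs. Are there graphs $H$ and $F$ for which $\phi_\cG(\,\cdot\,;H,\{F\})$ is not piecewise linear?
\end{quest}

\textbf{Efficient Descriptions.} The algorithm behind Theorem~\ref{planar} searches through a very large number of templates. For a single count in planar graphs there is a direct structural formula~\cite{HJW}.

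\begin{quest}
Can the planar supersaturation exponent be read off directly from the separations of order at most two in $H$ and the members of $\cF$?
\end{quest}

\end{document}
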